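\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thm}{Theorem}
\numberwithin{equation}{section}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Bel}{Bel}
\newcommand{\Mob}{\mbox{\rm M\"ob}}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sc}{\mathbb S}

\begin{document}

\title[Continuity of the barycentric section]
{A short proof of the continuity of the barycentric section
for $C^{1+\alpha}$ circle diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Matsuzaki proved that the complex dilatation of the barycentric extension of a
$C^{1+\alpha}$ circle diffeomorphism depends continuously on the diffeomorphism,
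in a weighted supremum norm. We derive this from a chain rule, a trigonometric
estimate and the implicit function theorem. The argument gives a Lipschitz bound
on the whole disk, which also shows that the weighted norm is finite.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Douady and Earle \cite{DE} attached to each orientation-preserving homeomorphism
$\varphi$ of the unit circle $\Sc$ a diffeomorphism $e(\varphi)$ of the unit disk
$\D$, its barycentric extension. Passing to the complex dilatation
$\mu_{e(\varphi)}$, they obtained a continuous section of the projection $q$ from
Beltrami coefficients onto the universal Teichm\"uller space.

For $\alpha\in(0,1)$, Matsuzaki \cite{M2} studied the Teichm\"uller space
$T_0^\alpha$ of normalized circle diffeomorphisms with $\alpha$-H\"older continuous
derivatives. He showed that $q$ restricts to a continuous open map onto
$T_0^\alpha$ from the space $\Bel_0^\alpha(\D)$ of Beltrami coefficients of order
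$O((1-|z|)^\alpha)$, and that $\mu_{e(\varphi)}\in\Bel_0^\alpha(\D)$ for every
$\varphi\in T_0^\alpha$. Related results are surveyed by Hu \cite{Hu}.
Our purpose is to give a short proof of the main theorem of \cite{M1}.

\begin{theorem}[Matsuzaki]\label{main}
The correspondence $\varphi\mapsto\mu_{e(\varphi)}$ is a continuous map
$T_0^\alpha\to\Bel_0^\alpha(\D)$, and it is a section of $q$.
\end{theorem}

Since $q$ is continuous on $\Bel_0^\alpha(\D)$ by \cite{M2}, the homotopy
$(\varphi,s)\mapsto q(s\mu_{e(\varphi)})$, $0\le s\le1$, gives the consequence
noted in \cite{M1}.

\begin{corollary}
$T_0^\alpha$ can be contracted to a point.
\end{corollary}

The starting point of our proof is taken from \cite{M1}. One magnifies a
diffeomorphism near a boundary point by M\"obius transformations, an idea of Earle
\cite{E}, and lets the rate of convergence of the magnified maps cancel the weight
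in the norm. In \cite{M1}, the base point and its perturbation are magnified in
separate lemmas. The barycenters are then located by estimates of vector fields and
an index argument, the dilatations are compared through Fourier coefficients, and
a compact part of $\D$ is treated by another argument.

We choose the M\"obius transformations so that magnification obeys a chain rule.
One estimate then serves for both the base point and the perturbation, and the
implicit function theorem replaces the remaining steps. The only quoted results in
the proof of Theorem \ref{main} are the classical facts recalled in the next
section; nothing from \cite{M1} or \cite{M2} is assumed.

\section{Preliminaries}\label{s2}

\subsection{The barycentric extension}
Let $C(\Sc)$ be the Banach algebra of continuous complex functions on $\Sc$ with
the supremum norm $\Vert\cdot\Vert$. We view the group $\Homeo(\Sc)$ of
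orientation-preserving homeomorphisms as a metric subspace of $C(\Sc)$.
The group of conformal automorphisms of $\D$ is denoted by $\Mob(\D)$. Put
\begin{equation}\label{Phi}
\Phi(h,z,w)=\frac1{2\pi}\int_{\Sc}\frac{h(\zeta)-w}{1-\bar w h(\zeta)}\,
\frac{1-|z|^2}{|\zeta-z|^2}\,|d\zeta|.
\end{equation}

\begin{thm}[\cite{DE}]
Let $h\in\Homeo(\Sc)$.
\begin{enumerate}
\item[(a)] For each $z\in\D$, the equation $\Phi(h,z,w)=0$ has exactly one
solution $w\in\D$, which is denoted by $e(h)(z)$.
\item[(b)] The map $e(h)$ is an orientation-preserving diffeomorphism of $\D$ with
boundary values $h$. It is quasiconformal if $h$ is quasisymmetric, in particular
if $h$ is a $C^1$ diffeomorphism.
\item[(c)] $e(\gamma\circ h\circ g)=\gamma\circ e(h)\circ g$ for all
$\gamma,g\in\Mob(\D)$.
\end{enumerate}
\end{thm}

We write $\mu_F=\bar\partial F/\partial F$ and set
$$
M(h)=\mu_{e(h)}(0)\qquad(h\in\Homeo(\Sc)).
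$$
Then $|M(h)|<1$ by (b), while (c) gives
\begin{equation}\label{natural}
M(\gamma\circ h\circ g)=\mu_{e(h)}(g(0))\,\frac{\overline{g'(0)}}{g'(0)}
\qquad(\gamma,g\in\Mob(\D)).
\end{equation}
Also $e(\id)=\id$ by the Poisson formula.

\subsection{Diffeomorphisms and Beltrami coefficients}
Fix $\alpha\in(0,1)$. A lift $\widetilde\varphi:\R\to\R$ of
$\varphi\in\Homeo(\Sc)$ is a continuous function with
$\varphi(e^{ix})=e^{i\widetilde\varphi(x)}$. The group $\Diff^{1+\alpha}(\Sc)$
consists of the $C^1$ diffeomorphisms $\varphi\in\Homeo(\Sc)$ for which
$$
p(\varphi)=\Vert\varphi-\id\Vert+\sup_{x}|\widetilde\varphi'(x)-1|
+\sup_{x_1\ne x_2}
\frac{|\widetilde\varphi'(x_1)-\widetilde\varphi'(x_2)|}{|x_1-x_2|^\alpha}
$$
is finite. It carries the right uniform topology, in which the sets
$\{\psi\circ\varphi\mid p(\psi)<\varepsilon\}$ form a neighborhood base at
$\varphi$. The space $T_0^\alpha$ is the subgroup fixing $1$, $i$ and $-1$.
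We also use the bi-Lipschitz constant
$$
L(\varphi)=\sup_x\,\max\{\widetilde\varphi'(x),\,1/\widetilde\varphi'(x)\}\ge1 .
$$
If $p(\varphi)\le1/2$, then $L(\varphi)\le2$.

For $\mu$ in the open unit ball of $L^\infty(\D)$, $q(\mu)$ is the boundary map of
the unique quasiconformal self-homeomorphism of $\D$ that has complex dilatation
$\mu$ and fixes $1$, $i$ and $-1$. The space $\Bel_0^\alpha(\D)$ is the part of this
ball on which the norm
$$
\Vert\mu\Vert_{\infty,\alpha}=\operatorname*{ess\,sup}_{z\in\D}
\left(\frac2{1-|z|^2}\right)^{\alpha}|\mu(z)|
$$
is finite, with the topology of this norm.

\section{An outline of the proof}\label{s3}

We reduce Theorem \ref{main} to one inequality, in which $\psi$ need not be close
to the identity.

\begin{theorem}\label{lip}
For each $\varphi\in\Diff^{1+\alpha}(\Sc)$ there is a constant $C_\varphi$ such that
$$
\Vert\mu_{e(\psi\circ\varphi)}-\mu_{e(\varphi)}\Vert_{\infty,\alpha}
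\le C_\varphi\,L(\psi)^2\,p(\psi)
$$
for all $\psi\in\Diff^{1+\alpha}(\Sc)$.
\end{theorem}

\begin{proof}[Theorem \ref{lip} $\Rightarrow$ Theorem \ref{main}]
Let $\psi\in T_0^\alpha$. By (b), $\Vert\mu_{e(\psi)}\Vert_\infty<1$ and
$q(\mu_{e(\psi)})=\psi$. The inequality with $\varphi=\id$ shows that
$\mu_{e(\psi)}\in\Bel_0^\alpha(\D)$. For a general $\varphi$, its right side is at
most $4C_\varphi\,p(\psi)$ when $p(\psi)\le1/2$, which proves continuity at
$\varphi$.
\end{proof}

By \eqref{natural}, the dilatation of $e(\varphi)$ at $z$ is, up to a unimodular
factor, the value of $M$ at a rescaling of $\varphi$. In Section \ref{s4} we show
that this rescaling lies within $O((1-|z|)^\alpha)$ of the identity. In Section
\ref{s5} we show that $M$ is locally Lipschitz. The chain rule combines the two
facts in Section \ref{s6}.

\section{Rescaling of circle diffeomorphisms}\label{s4}

We think of $v=(\eta,y)\in\Sc\times(0,\infty)$ as the positive tangent vector to
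$\Sc$ of length $y$ at $\eta=e^{i\theta}$. A diffeomorphism $\varphi$ sends it to
$\varphi_*v=(\varphi(\eta),\widetilde\varphi'(\theta)y)$. Define
$g_v\in\Mob(\D)$ by
$$
g_v(z)=\eta\,\frac{z+t}{1+tz},\qquad t=\frac{1-y}{1+y},
$$
and define the \emph{rescaling} of $\varphi$ at $v$ by
$$
\varphi_v=g_{\varphi_*v}^{-1}\circ\varphi\circ g_v\in\Homeo(\Sc).
$$
Since $(\psi\circ\varphi)_*=\psi_*\circ\varphi_*$, we have the chain rule
\begin{equation}\label{chain}
(\psi\circ\varphi)_v=\psi_{\varphi_*v}\circ\varphi_v .
\end{equation}

The next lemma takes the place of the estimates in \cite[Section 4]{M1}, which
build on \cite{E}.

\begin{lemma}\label{rescale}
For every $\varphi\in\Diff^{1+\alpha}(\Sc)$ and every $v=(\eta,y)$,
$$
\Vert\varphi_v-\id\Vert\le30\,L(\varphi)^2\,p(\varphi)\max\{y^\alpha,y\}.
$$
\end{lemma}

\begin{proof}
Write $L=L(\varphi)$, $p=p(\varphi)$,
$f(x)=\widetilde\varphi(\theta+x)-\widetilde\varphi(\theta)$ and $\lambda=f'(0)$.
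Every point of $\Sc$ can be written, with $|x|\le\pi$, as
$$
g_v^{-1}(\eta e^{ix})=\frac{e^{ix/2}-te^{-ix/2}}{e^{-ix/2}-te^{ix/2}}
=\frac a{\bar a},\qquad a=y\cos\frac x2+i\sin\frac x2 .
$$
As $\varphi(\eta e^{ix})=\varphi(\eta)e^{if(x)}$, the same formula for
$\varphi_*v$ shows that $\varphi_v$ maps this point to $b/\bar b$, where
$b=\lambda y\cos(f/2)+i\sin(f/2)$ and $f=f(x)$. The displacement is therefore
\begin{equation}\label{disp}
\left|\frac a{\bar a}-\frac b{\bar b}\right|
=\frac{2\,|\mathrm{Im}(a\bar b)|}{|a|\,|b|}=\frac{2y\,|N(x)|}{|a|\,|b|},
\end{equation}
where $N(x)=\lambda\sin(x/2)\cos(f/2)-\cos(x/2)\sin(f/2)$.

For the numerator, we have $N(0)=0$ and
$$
2N'(x)=(\lambda-f')\cos\frac x2\cos\frac f2+(1-\lambda f')\sin\frac x2\sin\frac f2 .
$$
Here $|\lambda-f'|\le p|x|^\alpha$,
$|1-\lambda f'|\le|1-\lambda|+\lambda|1-f'|\le2Lp$, and
$|\sin(x/2)|\le\min\{1,|x|\}\le|x|^\alpha$. Hence
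$2|N(x)|\le3Lp\,|x|^{1+\alpha}$.

For the denominator, we use $|\sin(s/2)|\ge\operatorname{dist}(s,2\pi\Z)/\pi$.
Since $f$ fixes each point of $2\pi\Z$ and $f'\ge1/L$, we have
$\operatorname{dist}(f(x),2\pi\Z)\ge|x|/L$. Thus $|b|\ge|x|/(\pi L)$ and
$|a|\ge|x|/\pi$. Also $|a|\ge\min\{1,y\}$, and so
$$
|a|\,|b|=|a|^{\alpha}|a|^{1-\alpha}|b|
\ge\frac{|x|^{1+\alpha}}{\pi^{1+\alpha}L}\min\{1,y\}^{1-\alpha}.
$$
It follows that \eqref{disp}, which vanishes at $x=0$, is at most
$3\pi^{1+\alpha}L^2p\max\{y^\alpha,y\}$. Finally, $3\pi^{1+\alpha}<30$.
\end{proof}

\section{Complex dilatation at the origin}\label{s5}

Douady and Earle \cite{DE} obtain the regularity of $e(h)$ by applying the implicit
function theorem to $\Phi$. We do the same, counting $h$ among the variables.

\begin{lemma}\label{ift}
For every compact set $K\subset\Homeo(\Sc)$ there is a constant $A$ such that
$$
|M(k)-M(h)|\le A\Vert k-h\Vert\qquad(h\in K,\ k\in\Homeo(\Sc)).
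$$
\end{lemma}

\begin{proof}
We first show that $M$ is Lipschitz near any $h_0\in\Homeo(\Sc)$. Post-composition
with a fixed element of $\Mob(\D)$ is a Lipschitz map of $\Homeo(\Sc)$ that does not
change $M$. By (c), we may thus assume that $e(h_0)(0)=0$.

Formula \eqref{Phi} defines $\Phi$ on the open subset
$\{\Vert h\Vert<2,\ |z|<1,\ |w|<1/2\}$ of the real Banach space
$C(\Sc)\times\C\times\C$. It is $C^\infty$ there, because multiplication,
complex conjugation and inversion in the algebra $C(\Sc)$ are $C^\infty$, and
integration is a bounded linear functional. The differential of $\Phi$ in $w$ at
$(h_0,0,0)$ is
$$
\omega\mapsto-\omega+c\,\bar\omega,\qquad
c=\frac1{2\pi}\int_{\Sc}h_0(\zeta)^2\,|d\zeta| .
$$
Since $h_0^2$ is continuous, unimodular and non-constant, $|c|<1$ and this
differential is invertible. The implicit function theorem gives a $C^\infty$ function
$W(h,z)$ near $(h_0,0)$ with $|W|<1/2$ and $\Phi(h,z,W(h,z))=0$. When
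$h\in\Homeo(\Sc)$, we have $W(h,z)=e(h)(z)$ by (a). In particular
$W_z(h_0,0)\ne0$ by (b). So near $h_0$, $M$ is the restriction of the $C^\infty$
function $h\mapsto W_{\bar z}(h,0)/W_z(h,0)$, which is Lipschitz on a small ball
about $h_0$ in $C(\Sc)$.

Now cover $K$ by finitely many balls $B(h_j,r_j)$ of $\Homeo(\Sc)$ such that $M$ is
$A_j$-Lipschitz on $B(h_j,2r_j)$, and put $r=\min_j r_j$. If $h\in K$ and
$\Vert k-h\Vert<r$, then $h$ and $k$ lie in a common $B(h_j,2r_j)$. If
$\Vert k-h\Vert\ge r$, then $|M(k)-M(h)|\le2\le(2/r)\Vert k-h\Vert$. Hence
$A=\max\{2/r,\max_jA_j\}$ has the required property.
\end{proof}

\section{The proof of the main theorem}\label{s6}

By Section \ref{s3}, it remains to prove Theorem \ref{lip}.

\begin{proof}[Proof of Theorem \ref{lip}]
Since $\varphi_v(\zeta)$ is jointly continuous in $(v,\zeta)$, the map
$v\mapsto\varphi_v$ is continuous from $\Sc\times(0,1]$ to $\Homeo(\Sc)$. By Lemma
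\ref{rescale}, it extends continuously to $\Sc\times[0,1]$ with the value $\id$ for
$y=0$. The image $K$ of this extension is compact. Let $A$ be the constant of Lemma
\ref{ift} for $K$; it depends only on $\varphi$.

Given $z=t\eta\in\D$ with $0\le t<1$ and $\eta\in\Sc$, put $y=(1-t)/(1+t)\in(0,1]$
and $v=(\eta,y)$, so that $g_v(0)=z$. The length of $\varphi_*v$ is at most
$L(\varphi)y$. Using \eqref{natural}, then Lemma \ref{ift} with \eqref{chain}, and
finally Lemma \ref{rescale} for $\psi$, we obtain
\begin{align*}
|\mu_{e(\psi\circ\varphi)}(z)-\mu_{e(\varphi)}(z)|
&=|M((\psi\circ\varphi)_v)-M(\varphi_v)|\\
&\le A\Vert\psi_{\varphi_*v}\circ\varphi_v-\varphi_v\Vert
=A\Vert\psi_{\varphi_*v}-\id\Vert\\
&\le30A\,L(\psi)^2\,p(\psi)\,L(\varphi)\,y^\alpha .
\end{align*}
Since $y\le1-|z|^2$, the theorem holds with $C_\varphi=60AL(\varphi)$.
\end{proof}

\end{document}
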